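# Limbs, voids and columns of random lattice animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf A_n$ be a uniformly random lattice animal with $n$ cells in $\mathbb Z^d$, $d\ge2$, with no convexity or directedness imposed, and let $\lambda$ be the growth constant. We prove a pattern theorem that is sharp up to polynomial factors. For any family $\mathcal F$ of animals with at most $k$ cells, $k$ up to a power of $n$, the expected number of limbs of $\mathbf A_n$ with shape in $\mathcal F$ is $k^{O(1)}\,n\sum_{Q\in\mathcal F}\lambda^{-|Q|}$, and there is an exponential bound for the lower tail. Hence $\mathbf A_n$ carries every animal of size up to $\log_\lambda n-O(\ln\ln n)$ as a limb, and this threshold is sharp. In the plane, the largest hole has polynomial area. The $\mu$-th tallest column has height $\kappa^{-1}\ln(n/\mu)+o(\ln n)$, for a constant $\kappa$ and all $\mu\le n$ at once. This is the first-order counterpart, for arbitrary polyominoes, of Pittel's theorem on column-convex ones. The main step is to show that $\mathbf A_n$ has voids of radius $r$ at a density polynomial in $1/r$.

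*Keywords:* lattice animals, polyominoes, pattern theorem, extreme values, random compositions.

## 1. Introduction.

A lattice animal is a finite, nonempty, connected subset of $\mathbb Z^d$, $d\ge2$. Its elements are *cells*, and its class under translations is its *shape*. For $d=2$ the shapes are the polyominoes. Let $a_n$ be the number of shapes with $n$ cells, and let $\mathbf A_n$ be one of them, chosen uniformly at random. Klarner's concatenation argument [10] gives $a_{m+n}\ge a_ma_n$, and
$$\lambda:=\lim_{n\to\infty}a_n^{1/n}=\sup_n a_n^{1/n}<\infty. \tag{1.1}$$
In the plane $\lambda>4$ [1], and numerically $\lambda=4.06\dots$ [8].

The main general fact about the local structure of $\mathbf A_n$ is Madras's pattern theorem [13], an analogue of Kesten's theorem [9] for self-avoiding walks. It says that a fixed local configuration that can occur in large animals occurs at least $\delta n$ times, except with exponentially small probability. The proof overwrites a region of the animal and surrounds it by a shell to preserve connectivity. The price is exponential in the size of the shell. For a thin pattern, such as a column or a branching tree, this price is of the same exponential order as the frequency being estimated, or worse.

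So some natural questions lie outside that theorem. How frequent is a pattern whose size grows with $n$? Up to what size does $\mathbf A_n$ contain all smaller animals? How large are its holes? How tall is its tallest column?

The last question has an answer for the solvable class of column-convex polyominoes. Their number is asymptotic to a constant times $z_*^{-n}$, where $z_*=0.31\dots$ is the real root of $4z^3-7z^2+5z-1$ (Privman and Forgacs [17]). Their column heights form a random composition of $n$, studied by Louchard [11]. Pittel [16] approximated this composition by a Markov chain and found the limiting distribution of its $\mu$-th largest part $Y^{(\mu)}$. In particular,
$$Y^{(\mu)}=\frac{\ln(\mu^{-1}n\ln^2n)}{\ln(1/z_*)}+O_p(1),\qquad \mu=o(\ln n). \tag{1.2}$$
Bender, Canfield and Gao [2] treated the large parts of general locally restricted compositions. These results rest on a transfer operator with a spectral gap, and no such description is known for unrestricted animals.

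Here we answer the first two questions up to polynomial factors and the last one to first order, and we give a polynomial lower bound for the third.

**Definition 1.1.** A *limb* of an animal $A$ is a connected component of $A\setminus\{x\}$ for some $x\in A$. The cell $x$ is the *base* of the limb. For a family $\mathcal F$ of shapes, $X_{\mathcal F}$ is the number of limbs with shape in $\mathcal F$, and the *weight* of $\mathcal F$ is $w(\mathcal F)=\sum_{Q\in\mathcal F}\lambda^{-|Q|}$.

Our main result holds in every dimension, with a constant $C$ depending on $d$ only. If the shapes in $\mathcal F$ have at most $k$ cells, $2\le k\le n^{1/C}$, then
$$k^{-C}\,n\,w(\mathcal F)\ \le\ E[X_{\mathcal F}(\mathbf A_n)]\ \le\ k^{C}\,n\,w(\mathcal F). \tag{1.3}$$
The lower bound also holds with overwhelming probability once its left side exceeds $\ln^3n$. Thus the $k$-cell limbs of a large animal reproduce the law of $\mathbf A_k$, on events of any probability, within a factor polynomial in $k$.

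It follows that, with high probability (whp), every shape of size at most
$$\log_\lambda n-C\ln\ln n \tag{1.4}$$
is a limb of $\mathbf A_n$. A given shape of size at least $\log_\lambda n+C\ln\ln n$ is whp not a limb. We also locate the largest limbs in subclasses with a smaller growth constant. For instance, the largest column-convex limb of a random polyomino whp has
$$\frac{\ln n}{\ln(\lambda z_*)}+O(\ln\ln n) \tag{1.5}$$
cells. In the plane, the largest hole whp has area at least $n^{1/C}$.

A *column* of a polyomino is a maximal vertical run of cells. For a column-convex polyomino these are the parts in (1.2). We show that there is a constant $\kappa>0$ such that the height of the $\mu$-th tallest column of an unrestricted random polyomino whp satisfies
$$Y^{(\mu)}=\frac{\ln(n/\mu)}{\kappa}+o(\ln n),\qquad\text{uniformly for }1\le\mu\le n. \tag{1.6}$$

The obstacle is lack of room. A limb can be inserted at its natural price $\lambda^{-|Q|}$ only where the animal leaves enough space. We prove that whp
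$$\#\{z\in\mathbb Z^d:\ \operatorname{dist}(z,\mathbf A_n)=r\}\ \ge\ n\,r^{-C},\qquad 2\le r\le n^{1/(2C)}. \tag{1.7}$$
To do so we cut the animal into pieces of size polynomial in $r$, at a polynomial price per piece. If voids were scarce, each piece would be hemmed in by the others at many places. At each such place we could grow a probe that overlaps a neighbouring piece, and the overlap would reveal the probe. This would produce more animals than (1.1) allows.

Several tools come from earlier work. Cutting along a tree goes back to Janse van Rensburg [7] (see also Bui [4]), and joining by sliding to Madras [12]. Inserting objects of polynomial weight at many places was used for self-avoiding walks in [5] and [6]. Counting insertions of pendant pieces is the method of [3] and [15] for maps and planar graphs. The new ingredients are a pointwise two-point estimate (Theorem 2.4), the overlap argument (Lemma 3.2), and the relinking argument behind (1.6).

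The results stop short of a limit law such as the one in [16]. We do not prove that limb frequencies converge, and we do not determine any critical exponent.

Section 2 treats cutting and joining. Section 3 proves (1.7), and Section 4 proves (1.3). Section 5 derives the laws for the largest limbs, holes and columns. Two auxiliary estimates for $a_n$ are proved in the Appendix.

## 2. Cutting and joining animals.

Throughout, $\|\cdot\|$ and $\operatorname{dist}$ refer to the $\ell^1$ norm, and $|\cdot|_2$ is the Euclidean norm. The letter $C$ denotes a constant that depends only on $d$ and may change from line to line. Whenever a construction involves a choice, some rule for making it is fixed in advance.

The weight of a finite set $A$, or of its shape, is $w(A)=\lambda^{-|A|}$. The weight of a family is the sum of the weights of its members. Put $b_n=a_n\lambda^{-n}$.

**Lemma 2.1.** *(a) $\exp(-C\ln^2(2n))\le b_n\le1$ for all $n\ge1$.*

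*(b) $b_{n+j}/b_n\to1$ as $n\to\infty$, uniformly for $|j|\le n^{1/3}$.*

Part (a) is due to Bui [4] in the plane, and to Janse van Rensburg [7] for lattice trees. Part (b) is a uniform version of the ratio limit theorem in [13]. Both are proved in the Appendix.

By (a), for every family $\mathcal B$ of shapes with $n\ge2$ cells,
$$P\{\mathbf A_n\in\mathcal B\}\le e^{C\ln^2n}\,w(\mathcal B). \tag{2.1}$$
Also, for a given site $o$, summing over animals,
$$\sum_{A\ni o,\ |A|\le s}w(A)=\sum_{j\le s}jb_j\le s^2. \tag{2.2}$$

Set $D=2d+1$.

**Lemma 2.2.** *Let $m\ge2$. For each $q$ there is a set $\mathcal O_q$ of at most $m^{Cq}$ sequences of $q$ sites with the following property. Every animal with at least $m$ cells has a translate that is a disjoint union of animals $P_1,\dots,P_q$, for some $q$, such that*
$$m\le|P_i|\le Dm,\qquad P_i\ni o_i,\qquad (o_1,\dots,o_q)\in\mathcal O_q .$$

**Proof of Lemma 2.2.** Take a rooted spanning tree. While at least $m$ cells remain, remove a minimal descendant subtree with at least $m$ cells. It has at most $1+2d(m-1)$ cells. Merge the final remainder, if any, with the last subtree removed. This gives the pieces.

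Their adjacency graph is connected. Number them in depth-first order along a spanning tree of that graph, choose $o_i\in P_i$, and translate so that $o_1=0$. There are at most $4^q$ plane trees with $q$ vertices, and each $o_i$ is within distance $2Dm$ of the site chosen in the parent piece. $\square$

**Lemma 2.3.** *For $r\ge2$, consider the shapes with at most $r^C$ cells whose projection on a given coordinate axis has more than $r$ points. Their weight is at least $r^{-C}$.*

**Proof of Lemma 2.3.** Let $m=r^d+1$ and $\xi=\sum_{j=m}^{Dm}b_j$. By Lemma 2.2,
$$b_n\le\sum_{q\ge n/(Dm)}\bigl(m^C\cdot Dm\,\xi\bigr)^q,\qquad n\ge m .$$
Since $b_n^{1/n}\to1$, we must have $m^C\cdot Dm\,\xi\ge1$. Each shape counted by $\xi$ has a projection with more than $r$ points. Prescribing the axis costs a factor $d$, by symmetry. $\square$

(For lattice trees, a polynomial lower bound at infinitely many sizes appears in [14].)

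If two animals are at distance exactly $2$, we *join* them by adding a site $x$ adjacent to both. Deleting $x$ from the result leaves the two original animals as its components.

Let $g_s(v)$ be the weight of the shapes with at most $s$ cells that have two cells differing by $v$. This is a truncated critical two-point function. We bound it below at every point.

**Theorem 2.4.** *For every $r\ge2$ there is $s\le r^C$ such that $g_s(v)\ge1/s$ whenever $\|v\|\le r$.*

**Proof of Theorem 2.4.** Call $v$ *$s$-good* if $g_s(v)\ge1/s$. This property persists when $s$ increases, and it is invariant under lattice symmetries. Vectors with entries in $\{0,\pm1\}$ are $s_0$-good for some $s_0=s_0(d)$.

**(a)** We claim that if $u$ and $v$ are $s$-good, $s\ge s_0$, then $z=u+v$ is $\lceil6\lambda s^3\rceil$-good. We may assume that some coordinate $z_i$ has absolute value at least $2$, say $z_i\ge2$.

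Let $Q_1,Q_2$ be shapes counted by $g_s(u)$ and $g_s(v)$. Consider all pairs consisting of a translate of $Q_1$ that contains $0$ and a translate of $Q_2$ that contains $z$. In one such pair both translates contain $u$, so their distance is $0$. In another, $0$ has the largest $i$-th coordinate in the first translate, and $z$ has the smallest in the second. Their distance is then at least $2$.

Since $Q_1$ and $Q_2$ are connected, we can pass from the first pair to the second within this set of pairs, shifting one translate by a unit vector at a time. Each shift changes the distance by at most $1$. So some pair is at distance exactly $2$, and we join it.

The result contains $0$ and $z$. Its shape and the added cell determine $Q_1,Q_2$ up to order. Therefore
$$g_{2s+1}(z)\ge\frac{g_s(u)\,g_s(v)}{2\lambda(2s+1)}\ge\frac1{6\lambda s^3}.$$

**(b)** Let $x$ be an integer with $|x|\le r$. Every shape in Lemma 2.3, taken for the first axis, has two cells differing by some $(x,y)$, where $y\in\mathbb Z^{d-1}$ and $\|y\|\le r^C$. By pigeonhole, some $(x,y)$ is $r^C$-good. By reflection so is $(x,-y)$. By (a), $2xe_1$ is $r^C$-good with a larger $C$, and the same holds for the other axes.

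Every $v$ with $\|v\|\le r$ is a sum of $d$ vectors $2x_ie_i$, $|x_i|\le r$, and one vector with entries in $\{0,1\}$. Apply (a) $d$ more times. $\square$

## 3. Voids.

For an animal $A$, let $S_r(A)$ be the set of sites at distance exactly $r$ from $A$.

**Theorem 3.1.** *For all $n,r\ge2$,*
$$P\bigl\{|S_r(\mathbf A_n)|\le nr^{-C}\bigr\}\le\exp\bigl(C\ln^2n-nr^{-C}\bigr). \tag{3.1}$$

A union bound over $r$ then gives (1.7).

We first fix the parameters. By Theorem 2.4 there is an integer $s$ with $2r+2d+4\le s\le r^C$ such that
$$g_s(v)\ge1/s\qquad\text{whenever }|v|_2\le2r+2d+4. \tag{3.2}$$
Put
$$\rho=2s^2,\qquad m=s^{C_1},\qquad K=\Bigl\lceil\frac{m^{1/d}}{5\rho}\Bigr\rceil,\qquad \varepsilon=\frac1{\lambda s(2s+1)^d},$$
where the integer $C_1=C_1(d)$ will be chosen large.

Next we assign $K$ test sites to each animal $P$ with $m\le|P|\le Dm$. On some axis, say the $i$-th, the projection of $P$ consists of at least $m^{1/d}$ consecutive integers. Choose $K$ cells whose $i$-th coordinates are $5\rho$ apart. Through each of them draw a line parallel to another axis. Move a Euclidean ball of radius $\rho$ in from infinity, with its centre on that line, until it first touches $P$.

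We obtain $K$ points of contact $u\in P$, at mutual distances at least $3\rho$. At such a point let $\nu$ be the unit vector pointing to the centre $u+\rho\nu$ of the ball. Then
$$\langle y-u,\nu\rangle\ge4\ \text{ and }\ |y-u|_2\le2s\quad\Longrightarrow\quad\operatorname{dist}(y,P)>3. \tag{3.3}$$
Indeed, the squared Euclidean distance from $y$ to the centre is at most $\rho^2-8\rho+4s^2<(\rho-3)^2$, and the open ball contains no cell of $P$.

The *station* belonging to $u$ is a site $z$ nearest to $u+(r+d+4)\nu$. Every site $t$ with $\|t-z\|\le r$ satisfies
$$\langle t-u,\nu\rangle\ge4,\qquad |t-u|_2\le2r+2d+4\le s. \tag{3.4}$$
In particular $t\notin P$. Say that the station is *blocked* by a set $O$ if one of these sites $t$ lies in $O$. Let $\beta(P,O)$ be the number of stations of $P$ blocked by $O$.

**Lemma 3.2.** *For every set $O\subset\mathbb Z^d$ and every site $o$,*
$$\sum_P w(P)\,(1+\varepsilon)^{\beta(P,O)}\le(2Dm)^2, \tag{3.5}$$
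*the sum being over the animals $P\ni o$ with $m\le|P|\le Dm$ and $P\cap O=\emptyset$.*

**Proof of Lemma 3.2.** **(a)** Consider a blocked station of $P$, with contact point $u$ and a blocking site $t\in O$. Let $Q$ be any shape counted by $g_s(t-u)$. Among the translates of $Q$ that contain $t$, one also contains $u$. In another, $t$ minimizes $\langle\cdot,\nu\rangle$, and this translate is at distance more than $3$ from $P$, by (3.3) and (3.4).

As in the proof of Theorem 2.4, some translate containing $t$ is therefore at distance exactly $2$ from $P$. Join it to $P$. Call this translate, together with the joining cell, a *probe*.

A probe meets $O$, has diameter at most $s$, and lies within Euclidean distance $3s$ of $u$. So probes at different stations are at distance at least $3\rho-6s>s+1$ from each other.

**(b)** Choose a set $J$ of blocked stations and a shape $Q_a$ for each $a\in J$. Adding the probes to $P$ gives an animal $P'\ni o$ with at most $Dm+K(s+1)\le2Dm$ cells. Give this choice the mass
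$$w(P')\,(2s+1)^{-d|J|}=w(P)\prod_{a\in J}\frac{w(Q_a)}{\lambda(2s+1)^d}.$$
By (3.2), the total mass of all choices, over all $P$, is at least the left side of (3.5).

**(c)** Now suppose that $P'$ is given. The set $P'\cap O$ lies in the union of the probes and meets each of them. Two of its sites lie in the same probe if and only if their distance is at most $s$. So $P'$ determines $|J|$, and it determines one site in each probe.

This leaves at most $(2s+1)^d$ possibilities for each joining cell. When the joining cells are deleted, $P$ is the component containing $o$, and then $J$ and the shapes $Q_a$ are determined as well. Hence the choices leading to $P'$ have total mass at most $w(P')$. Summing over $P'$ and using (2.2) proves (3.5). $\square$

**Proof of Theorem 3.1.** We may assume that $n\ge m$, since otherwise (3.1) is trivial for large $C$. Cut each shape $A$ of size $n$ into $P_1,\dots,P_q$ by Lemma 2.2, so that $q\ge n/(Dm)$. Call $A$ *crowded* if at least $q/2$ of the pieces $P_i$ have all their stations blocked by $A\setminus P_i$.

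A blocked station of $P_i$ is blocked by an earlier piece or by a later one. So for a crowded $A$ one of the sums
$$\sum_i\beta\Bigl(P_i,\bigcup_{j<i}P_j\Bigr),\qquad\sum_i\beta\Bigl(P_i,\bigcup_{j>i}P_j\Bigr)$$
is at least $qK/4$.

Fix $(o_1,\dots,o_q)$. In the first case apply (3.5) successively to $P_q,P_{q-1},\dots,P_1$, and in the second case use the opposite order. We find that the crowded shapes have weight at most
$$2\sum_{q\ge n/(Dm)}\Bigl[m^C(2Dm)^2(1+\varepsilon)^{-K/4}\Bigr]^q .$$
If $C_1$ is large, then $\varepsilon K\ge m^{1/(2d)}$. Since $m\ge2^{C_1}$, a further increase of $C_1$ makes the bracket at most $1/e$. The weight is then at most $4e^{-n/(Dm)}$.

Suppose that $A$ is not crowded. Then at least $q/2$ pieces have a station $z$ with $\operatorname{dist}(z,A)>r$. A shortest lattice path from $z$ to its contact point $u$ contains a site of $S_r(A)$, and this site is within distance $ds$ of $u$. A given site is that close to at most $(2ds+1)^d$ pieces. Therefore
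$$|S_r(A)|\ge\frac{n}{2Dm\,(2ds+1)^d}.$$
Both $m$ and $s$ are at most $r^C$, so (2.1) completes the proof. $\square$

## 4. Limbs.

**Theorem 4.1.** *Let $n,k\ge2$, let $\mathcal F$ be any family of shapes with at most $k$ cells, and put $W=w(\mathcal F)$ and $X=X_{\mathcal F}(\mathbf A_n)$. Then*
$$P\bigl\{X\le nWk^{-C}\bigr\}\le\exp\bigl(C\ln^2n-nWk^{-C}\bigr). \tag{4.1}$$
*If $k\le n^{1/C}$, then also*
$$k^{-C}nW\le E[X]\le k^CnW. \tag{4.2}$$

**Proof of Theorem 4.1.** **(a)** Deleting a limb of shape $Q$ leaves an animal with $n-|Q|$ cells. There are at most $2dn|Q|$ ways to put the limb back. So, for any family $\mathcal F$,
$$E[X]\le2dn\sum_{Q\in\mathcal F,\ |Q|<n}|Q|\,w(Q)\,\frac{b_{n-|Q|}}{b_n}. \tag{4.3}$$
By Lemma 2.1(b), this gives the upper bound in (4.2).

**(b)** Let $r=k+2$, $z\in S_r(A)$ and $Q\in\mathcal F$. Place $Q$ with one of its cells at $z$. Its distance from $A$ is then at least $3$. Shift it along a shortest path from $z$ to $A$ until the distance equals $2$, and join it to $A$. Now $Q$ is a limb, and all the new cells are within distance $2r$ of $z$. We call this *inserting $Q$ at $z$*.

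Choose a maximal subset $Z(A)\subset S_r(A)$ whose sites have mutual distances greater than $6r$. Insertions at different sites of $Z(A)$ do not interfere. Moreover $|Z(A)|\ge|S_r(A)|/(12r+1)^d$. By Theorem 3.1, for a suitable $C_2$,
$$P\{|Z(\mathbf A_n)|<M\}\le\exp\bigl(C\ln^2n-nk^{-C}\bigr),\qquad M:=nk^{-C_2}. \tag{4.4}$$

Let $A$ have $n'=n-|Q|-1$ cells, and insert $Q$ at one site $z\in Z(A)$. The resulting animal, with this limb marked, determines $A$ and $z$. Hence
$$E[X]\ge\sum_{Q\in\mathcal F}\frac{w(Q)}{\lambda}\cdot\frac{b_{n'}}{b_n}\cdot E|Z(\mathbf A_{n'})| .$$
Lemma 2.1(b) and (4.4) now give the lower bound in (4.2).

**(c)** For (4.1), put
$$j=\Bigl\lfloor\frac{MW}{C_3k^d}\Bigr\rfloor,$$
where $C_3\ge2$ will be chosen below. If $j=0$, then (4.1) is trivial for large $C$, so let $j\ge1$. Since $W\le b_1+\dots+b_k\le k$, we have $j\le M$ and $j(k+1)\le n$.

Let $\mathcal B$ consist of the shapes $A$ of size $n$ with $|Z(A)|\ge M$ and $X_{\mathcal F}(A)\le j$. For $A\in\mathcal B$, choose $j$ sites of $Z(A)$ and insert a member of $\mathcal F$ at each. Counted with multiplicity, the resulting animals $A'$ have total weight at least
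$$w(\mathcal B)\Bigl(\frac{MW}{\lambda j}\Bigr)^j. \tag{4.5}$$

To bound the multiplicity, consider a limb of $A'$ with at most $k$ cells. If neither the limb nor its base contains a new cell, it is a limb of $A$. Otherwise its base is within distance $k+2r$ of one of the $j$ chosen sites. A cell is the base of at most $2d$ limbs. So $X_{\mathcal F}(A')\le C_4jk^d$, with $C_4=C_4(d)$.

The animal $A'$ and the set of the $j$ inserted limbs determine $A$ and all the choices. The multiplicity is therefore at most $(eC_4k^d)^j$. Since $|A'|\le2n$, the distinct shapes $A'$ have weight at most $2n$. Comparing with (4.5) and taking $C_3=e^2\lambda C_4$, we get
$$w(\mathcal B)\le2n\Bigl(\frac{e\lambda C_4k^dj}{MW}\Bigr)^j\le2ne^{-j}.$$
Finally $j\ge MW/(2C_3k^d)$ and $W\le k$, so (2.1) and (4.4) yield (4.1). $\square$

## 5. Extreme limbs, holes and columns.

### 5.1. The largest limbs.

**Corollary 5.1.1.** *Whp, every shape with at most $\log_\lambda n-C\ln\ln n$ cells occurs as a limb of $\mathbf A_n$. If $Q_n$ is any shape with at least $\log_\lambda n+C\ln\ln n$ cells, then whp it does not.*

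**Proof of Corollary 5.1.1.** Apply (4.1) to each small shape separately, with $k=\lceil\log_\lambda n\rceil$. If the constant in the corollary is large, the exponent in (4.1) is at most $-\ln^3n$. There are only $O(n)$ such shapes.

For the second claim use (4.3). By Lemma 2.1, the ratio $b_{n-|Q|}/b_n$ is bounded when $|Q|\le n^{1/3}$, and it is always at most $e^{C\ln^2n}$. $\square$

**Corollary 5.1.2.** *Let a class of shapes have $\sigma^kk^{O(1)}$ members of size $k\ge2$, where $1\le\sigma<\lambda$. Let $L^{(\mu)}$ be the size of the $\mu$-th largest limb of $\mathbf A_n$ in this class, or $0$ if there are fewer than $\mu$ such limbs. Then whp, uniformly for $1\le\mu\le n$,*
$$L^{(\mu)}=\frac{\ln(n/\mu)}{\ln(\lambda/\sigma)}+O(\ln\ln n).$$

**Proof of Corollary 5.1.2.** Let $N_k$ count the limbs in the class with at least $k$ cells, and put $\vartheta=\sigma/\lambda$. There is a constant $C'$, depending on the class, such that whp the following two bounds hold for all $2\le k\le\ln^2n$.

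First, $N_k\le n\vartheta^k\ln^{C'}n$. This follows from (4.3), the two ratio bounds just used, and Markov's inequality.

Second, $N_k\ge n\vartheta^k\ln^{-C'}n$ whenever the right side is at least $1$. This follows from (4.1).

It remains to note that $L^{(\mu)}\ge k$ if and only if $N_k\ge\mu$. $\square$

For straight segments $\sigma=1$. For column-convex polyominoes $\sigma=1/z_*<4<\lambda$, which gives (1.5).

### 5.2. Holes.

From now on $d=2$. A *hole* of $A$ is a finite component of $\mathbb Z^2\setminus A$.

**Corollary 5.2.1.** *For $n,r\ge2$, with probability at least $1-\exp(C\ln^2n-nr^{-C})$, at least $nr^{-C}$ holes of $\mathbf A_n$ contain an $r\times r$ square.*

**Proof of Corollary 5.2.1.** Call a family *ample* if its shapes have at most $r^C$ cells and its weight is at least $r^{-C}$.

By Lemma 2.3 there is an ample family of shapes of height greater than $r$. Let $s$ bound their sizes. There is also an ample family of shapes of width at least $s+2r$. Place a member of the first family on top of a member of the second, with a bottom cell directly above a top cell. The pair can be recovered from the union and the height of the upper member, so the unions form an ample family. In the bounding box of each union, one of the two upper corners contains a vacant $r\times r$ square.

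By reflection and pigeonhole, there are $x,y>r$ and an ample family of animals in the quadrant $[1,\infty)^2$ that avoid $[1,r]^2$ and contain $(x,1)$ and $(1,y)$. Take any four of them, reflect them into the four quadrants, and add the cells $(\pm x,0)$ and $(0,\pm y)$. The result contains a closed path around the vacant square $[-r,r]^2$. The four members can be recovered once the position of the origin is known. So these rings form an ample family $\mathcal F$. Let $k\le r^C$ bound their sizes.

We may assume that $n>k^2+k$, since otherwise the claim is trivial for large $C$. If a limb has shape in $\mathcal F$, the rest of the animal is connected and too large to fit in a hole of that limb. So the holes of the limb are holes of the animal. A given hole belongs to $O(k^2)$ such limbs. Now apply (4.1). $\square$

### 5.3. Columns.

Let $I_k=\{0\}\times[1,k]$, intervals being sets of integers. Let $V_k(L)$ be the total weight of the animals $Q$ with
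$$I_k\subset Q\subset[-L,L]\times[1,k].$$
Stacking gives $V_{k+l}(L)\ge V_k(L)V_l(L)$. So the limits
$$\kappa_L=-\lim_{k\to\infty}\frac{\ln V_k(L)}{k},\qquad\kappa=\lim_{L\to\infty}\kappa_L$$
exist, $\kappa_L$ is nonincreasing in $L$, and
$$V_k(L)\le e^{-\kappa k}\qquad\text{for all }k,L. \tag{5.3.1}$$

Clearly $\kappa\le\ln\lambda$. To see that $\kappa>0$, let $L\ge1$ and choose any subset of the $\lfloor k/3\rfloor$ boxes of size $3\times3$ centred at $(0,2),(0,5),\dots$. Replace the content of each chosen box by its eight boundary cells. The result is an animal. Its vacancies on the axis identify the chosen boxes, and each box had at most $2^8$ possible contents. Hence
$$V_k(L)\bigl(1+(2\lambda)^{-8}\bigr)^{\lfloor k/3\rfloor}\le\bigl((2L+1)k\bigr)^2,$$
and so $\kappa\ge\frac13\ln(1+(2\lambda)^{-8})$.

**Theorem 5.3.1.** *Let $Y^{(\mu)}$ be the height of the $\mu$-th tallest column of the random polyomino $\mathbf A_n$, or $0$ if there are fewer than $\mu$ columns. For every $\eta>0$, whp*
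$$\Bigl|Y^{(\mu)}-\frac{\ln(n/\mu)}{\kappa}\Bigr|\le\eta\ln n\qquad\text{for all }1\le\mu\le n .$$

The lower bound will follow from Theorem 4.1. The upper bound needs another argument, because a tall column may hold large parts of the animal together. We delete the column and reconnect those parts cheaply.

**Lemma 5.3.2.** *For each $\eta>0$ there are $L_0\ge1$ and $c_0\in(0,1]$ such that, for all $h\ge1$, the animals in $[-L_0,L_0]\times[1,h]$ that meet rows $1$ and $h$ have weight at least $c_0e^{-\eta h}$.*

We call these animals *connectors* of height $h$.

**Proof of Lemma 5.3.2.** By Lemma 2.3 and pigeonhole, for each $r\ge2$ there are $h_0>r$ and $x_0$ with the following property. The animals with at most $r^C$ cells that occupy exactly the rows $1,\dots,h_0$ and contain $(0,1)$ and $(x_0,h_0)$ have weight at least $r^{-C}$.

Stack $\lfloor h/h_0\rfloor$ of them, reflecting every second one in a vertical line, and put each marked bottom cell directly above the preceding marked top cell. Finish with a vertical segment of fewer than $h_0$ cells. The stack stays in $|x|\le2r^C$ and determines its layers. The total weight is at least $\lambda^{-h_0}r^{-Ch/r}$. Choose $r$ so that $Cr^{-1}\ln r\le\eta$. $\square$

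**Lemma 5.3.3.** *Let $R_k$ be the number of translates of $I_k$ contained in $\mathbf A_n$. For each $\eta>0$ there is $k_0$ such that*
$$E[R_k]\le n\,e^{-(\kappa-3\eta)k},\qquad k_0\le k\le\ln^2n .$$

**Proof of Lemma 5.3.3.** We have $E[R_k]=b_n^{-1}\sum w(A)$, summed over the animals $A\supset I_k$ with $n$ cells. Take $L_0,c_0$ from Lemma 5.3.2. Choose $\delta>0$ so small that, for large $k$,
$$\Bigl(\sum_{i\le\delta k}\binom{k+2}{i}\Bigr)^2\Bigl(\frac{(2\lambda)^{4L_0+2}}{c_0}\Bigr)^{\delta k}\le e^{\eta k}. \tag{5.3.2}$$

Put $L=\lfloor\sqrt k\rfloor$ and $T=[-L,L]\times[1-L,k+L]$. Let $\partial T$ be the ring of boundary cells of $T$, so that $|\partial T|=O(k)$. Below, sizes of animals change by $O(k^{3/2})=o(n^{1/3})$, so Lemma 2.1(b) applies. Also $n>|T|$ if $k_0$ is large.

Fix a spanning tree of $A$ that contains the path $I_k$. Deleting $I_k$ splits the tree into *branches*, each having a cell adjacent to $I_k$. Call a branch *long* if it meets $\partial T$.

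**(a) More than $\delta k$ long branches.** Let $F=A\cap T$. Each long branch contains a path from a neighbour of $I_k$ to its first cell on $\partial T$, and these paths are disjoint. At most $4L+2$ of them end on the top or bottom side. So, for large $k$, at least $\delta k/3$ end on the same vertical side, say $x=L$.

Every cell of $F$ is connected within $F$ to $\partial T$. We can therefore extend the paths to a partition of $F$ into animals, called pieces, each containing exactly one cell of $\partial T$.

Each of the lines $x=1,\dots,L$ meets at least $\delta k/3$ pieces. Put $r=\lceil12/\delta\rceil$. Call two consecutive cells of $F$ on such a line a *close pair* if they lie in different pieces and are at distance at most $r$. The height of $T$ is at most $2k$, so at most $\delta k/6$ gaps on a line exceed $r$. For large $k$ there are thus at least $\delta kL/7$ close pairs in all.

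Select any set of close pairs. For each, add to the piece of the lower cell the sites above that cell, up to and including the upper cell. The enlarged pieces are animals inside $T$. The sites covered twice are exactly the upper cells of the selected pairs. For each such site there are at most $2r$ possibilities for the piece that was enlarged and the number of sites added. As in Lemma 3.2, using (2.2) for each piece,
$$\Bigl(1+\frac{\lambda^{-r}}{2r}\Bigr)^{\delta kL/7}\sum_Fw(F)\le\bigl(1+|T|^2\bigr)^{|\partial T|},$$
where the sum is over all sets $F$ arising in case (a). So this sum is at most $\exp(Ck\ln k-c_\delta k^{3/2})$, with $c_\delta>0$.

The set $A^*=(A\setminus T)\cup\partial T$ is an animal. The pair $(F,A^*)$ determines $A$, and $w(A)=\lambda^{|\partial T|}w(F)w(A^*)$. The possible animals $A^*$ contain a fixed site and have size within $|T|$ of $n$, so their weight is $O(|T|\,n\,b_n)$. Hence case (a) contributes at most $ne^{-\kappa k}$ to $E[R_k]$ when $k$ is large.

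**(b) At most $\delta k$ long branches.** Write $A=G\cup H$, where $H$ is the union of the long branches. Then $G$ is an animal with $I_k\subset G\subset T$. Adding the $2L$ remaining sites of the axis of $T$ and using (5.3.1), we get
$$\sum_Gw(G)\le(2\lambda)^{2L}V_{k+2L}(L)\le e^{-\kappa k+o(k)}. \tag{5.3.3}$$

The set $H$ has between $n-|T|$ and $n$ cells. It has at most $\delta k$ components, each containing a cell adjacent to $I_k$. We bound the weight of all such sets by turning them into animals.

Let $U=[-L_0,L_0]\times[0,k+1]$. For each component of $H$, record the highest row $t$ in which it meets $U$. For each recorded row $t$ except the highest, let $t'>t$ be the next row in which $H$ meets $U$. Fill all the rows $t$ and $t'$ of $U$ completely. In the vacant rows of $U$ strictly between $t$ and $t'$, if there are any, place an arbitrary connector.

The result $H^*$ is an animal. Indeed, a component with recorded row $t$ is now connected to one with a higher recorded row, unless $t$ is the highest, and the components with the highest $t$ share a filled row.

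The intervals $(t,t')$ are disjoint, and at most $2\delta k$ rows are filled. By Lemma 5.3.2, the animals $H^*$ obtained from one set $H$ have total weight at least
$$w(H)\,\lambda^{-(4L_0+2)\delta k}\,c_0^{\delta k}\,e^{-\eta(k+2)} .$$
Given $H^*$, we recover $H$ from the set of rows $t$, the set of rows $t'$, and the former contents of these rows in $U$. The animals $H^*$ meet $U$ and have size within $|T|+|U|$ of $n$, so their weight is at most $e^{o(k)}nb_n$. By (5.3.2),
$$\sum_Hw(H)\le e^{2\eta k+o(k)}\,n\,b_n .$$
Multiplying by (5.3.3), dividing by $b_n$, and adding case (a) completes the proof. $\square$

**Proof of Theorem 5.3.1.** Let $N_k$ be the number of columns of height at least $k$, and fix a small $\eta>0$. We have $N_k\le R_k$. By Lemma 5.3.3 and Markov's inequality, whp
$$N_k\le n^{1+\eta}e^{-(\kappa-3\eta)k}\qquad\text{for all }k_0\le k\le\ln^2n. \tag{5.3.4}$$
In particular no column is taller than $\ln^2n$.

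Next choose $L$ with $\kappa_L<\kappa+\eta$. For large $k$, the animals counted by $V_k(L)$ give a family of shapes with at most $(2L+1)k$ cells and with weight at least $e^{-(\kappa+\eta)k}/(2L+1)$. Apply (4.1) to this family.

Each limb obtained contains a translate of $I_k$. For $k\le\ln^2n$, a column of height at most $\ln^2n$ meets only $(\ln n)^{O(1)}$ such limbs. So whp, for all $k\le\ln^2n$ exceeding a suitable constant,
$$N_k\ge n^{1-\eta}e^{-(\kappa+\eta)k}\qquad\text{whenever the right side is at least }1. \tag{5.3.5}$$
Since $Y^{(\mu)}\ge k$ if and only if $N_k\ge\mu$, and $\eta$ is arbitrary, (5.3.4) and (5.3.5) prove the theorem. $\square$

## Appendix.

**Proof of Lemma 2.1(a).** The upper bound is (1.1). For the lower bound, take an animal with $2n$ cells and a rooted spanning tree. We remove exactly $n$ cells, in a few connected pieces.

Suppose that $t\ge1$ cells are still to be removed. Choose a minimal descendant subtree with more than $t$ cells. The largest subtree at a child of its root has between $t/(2d)$ and $t$ cells, and we remove it. After at most $C\ln(2n)$ steps, an animal with $n$ cells remains.

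Each removed piece has at most $n$ possible sizes and at most $(4n+1)^d$ possible positions relative to the remainder. Given the sizes, the number of choices for the shapes of the removed pieces is at most $a_n$, by supermultiplicativity. Hence
$$b_{2n}\le b_n^2\exp\bigl(C\ln^2(2n)\bigr).$$
Iterating,
$$2^{-j}\ln b_{2^jn}\le\ln b_n+C\sum_{i=1}^j2^{-i}\ln^2(2^in).$$
By (1.1) the left side tends to $0$ as $j\to\infty$, which proves the claim. $\square$

**Proof of Lemma 2.1(b).** We use the following case of Madras's theorem [13, Theorem 2.1 and Proposition 3.1]. There is $\delta>0$ such that only $O((\lambda-\delta)^n)$ shapes of size $n$ contain fewer than $\delta n$ solid cubes of side $5$. The rest is a form of Kesten's switching argument [9].

Place each animal with its lexicographically least cell at the origin. Call $z\in3\mathbb Z^d$ a *switch* if all the other sites of $z+\{-1,0,1\}^d$ are cells. Adding or deleting a switch preserves connectivity, the least cell, and the set of switches. So the animals fall into classes. A class consists of an animal $A_0$ with $s$ switches, all vacant, and the animals obtained by filling some of them.

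If a class has total weight $\omega$, its members of size $n$ have weight
$$\omega\,P\{\operatorname{Bin}(s,p)=n-|A_0|\},\qquad p=(1+\lambda)^{-1}.$$
A class with a member of size $n$ has $s\le n$. So all its members have size at most $2n$, and these classes together have weight at most $2n$.

By Hoeffding's inequality, the classes with $\bigl|n-|A_0|-sp\bigr|\ge n^{3/5}$ contribute at most $4n\exp(-2n^{1/5})$ to $b_n$. Every solid cube of side $5$ has a switch in its central cube of side $3$. So the classes with $s<3^{-d}\delta n$ contribute an exponentially small amount. By part (a), both contributions are $o(b_n)$.

For every other class, consecutive binomial probabilities near $n-|A_0|$ have ratio $1+O(n^{-2/5})$. Therefore $b_{n+j}\ge(1-o(1))b_n$, uniformly for $|j|\le2n^{1/3}$. Exchanging the roles of $n$ and $n+j$ gives the reverse inequality for $|j|\le n^{1/3}$. $\square$
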